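# Multiparameter persistence duality, one parameter at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomological algorithm of Bauer, Lenzen and Lesnick for two-parameter persistence rests on a duality theorem: a complex of free $n$-parameter modules with finite-dimensional homology is naturally quasi-isomorphic to a shift of its image under the Nakayama functor. Earlier proofs use an exact Čech or Koszul complex indexed by all subsets of the coordinates, or invoke local duality. We give a proof that needs neither. It reverses the $n$ inequalities defining a sublevel set one at a time, and each reversal is the exact sequence of a pair. The argument gives a necessary and sufficient hypothesis for the duality, and expresses the quasi-isomorphism as a product of $n$ matrices.

## 1. The theorem and its earlier proofs

Fix a field $k$. A *module* is a functor $M$ from the poset $\mathbb Z^n$ to $k$-vector spaces. Let $e_1,\dots,e_n$ be the unit vectors and $\epsilon=(1,\dots,1)$. We use the notation of [1].

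- $F(a)$ and $I(a)$ equal $k$ on $\{z\ge a\}$ and $\{z\le a\}$ respectively, with identity maps there, and vanish elsewhere. A module is *free* if it is a direct sum of modules $F(a)$.
- $M\langle a\rangle_z=M_{z+a}$ and $(M^*)_z=(M_{-z})^*$.
- The *Nakayama functor* is given by $(\nu M)_z=\operatorname{Hom}(M,F(z))^*$. Thus $\nu F(a)=I(a)$.
- For a chain complex $C$, the shift $C[m]$ has $C[m]_d=C_{d+m}$ and differential $(-1)^m\partial$. Omitting this sign gives a naturally isomorphic complex.

The main theorem of [1] is the following Calabi–Yau property.

**Theorem A** (Bauer–Lenzen–Lesnick [1, §3.2]). *Let $C$ be a complex of free modules such that every $H_d(C)$ has finite total dimension. Then $C$ and $\nu C\langle\epsilon\rangle[n]$ are naturally quasi-isomorphic.*

### Earlier proofs

For $n=1$, this is the duality between absolute and relative persistence of de Silva, Morozov and Vejdemo-Johansson [5]; see also [3]. It follows from the exact sequence of a pair. For general $n$, I know of three approaches.

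1. **The Čech complex.** The proof in [1] forms a partial colimit $\operatorname{Colim}_S C$ for every nonempty $S\subseteq\{1,\dots,n\}$. These are assembled into an exact sequence
$$0\to C\to\bigoplus_{|S|=1}\operatorname{Colim}_S C\to\dots\to\bigoplus_{|S|=n}\operatorname{Colim}_S C\to\nu C\langle\epsilon\rangle\to0. \tag{Č}$$
The proof then cuts (Č) into short exact sequences and composes the connecting morphisms. The same authors reworked this argument in 2026 [2, §3], and it is the most elementary earlier proof I know. They also obtain a version for a single degree $d$: in finite rank, it suffices that the supports of $H_d(C),\dots,H_{d+n}(C)$ be bounded above [2, Theorem 1.3].

2. **Local duality.** A second proof in [2], credited there to Ezra Miller, deduces the result from multigraded Grothendieck local duality [7, 11].

3. **Calabi–Yau algebras.** As noted in [1], there is a general result of Keller [8, Lemma 4.1]. Its application to the polynomial ring uses the self-duality of the Koszul bimodule resolution.

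The consequence for minimal resolutions goes back to Miller [10, Theorem 4.5(3)]. Lenzen [9] constructed an explicit quasi-isomorphism.

### What is new

The contribution is a simpler proof. It dispenses with (Č), and so with its $2^n-1$ partial colimits, its signed differential, and the verification of its exactness. No other result on Koszul complexes or local cohomology takes its place. We use $n$ different short exact sequences, each of which is exact because it splits a basis into two parts.

The proof gives a slightly stronger statement. Call a module $M$ *torsion* if, for every $m\in M_z$ and every $j$, the image of $m$ in $M_{z+te_j}$ is zero for large $t$. A module is torsion if it has finite total dimension or, more generally, if its support is bounded above.

For a complex $C$ of free modules, let $\overline C$ be the complex obtained by replacing every summand $F(a)$ by $I(a-\epsilon)$ and keeping the matrices of the differentials. A basis-free description is given in §2.

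**Theorem B.** *Let $C$ be a complex of free modules, possibly unbounded and of infinite rank.*

1. *If every $H_d(C)$ is torsion, then $C$ and $\overline C[n]$ are joined by a natural zigzag of quasi-isomorphisms. Conversely, if they are quasi-isomorphic, then every $H_d(C)$ is torsion.*
2. *If $H_d(C),\dots,H_{d+n}(C)$ are torsion for one value of $d$, then $H_{d+n}(\overline C)\cong H_d(C)$ naturally.*

The ingredients have precedents. The single step is the one-parameter argument of [5]. In ring notation, with $R=k[x_1,\dots,x_n]$, our intermediate complexes are $C\otimes_R R/(x_1^\infty,\dots,x_j^\infty)$. Such iterated quotients are familiar from local cohomology and from the chromatic resolution [12]. Brun and Fløystad [4] factor a truncated Nakayama functor into one-variable functors. We use no results from these works.

## 2. The proof

### Setup

Let $V=\operatorname{colim}C$, a complex of vector spaces. Bases of the free modules $C_d$ give a basis of $V$ in which each element $b$ has a grade $g(b)\in\mathbb Z^n$. The complex $C_z$ is the subcomplex of $V$ spanned by the $b$ with $g(b)\le z$. For $1\le i\le n$, put
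$$A^i_z=\bigcup_{w:\;w_i\le z_i}C_w=\operatorname{span}\{b: g_i(b)\le z_i\}.$$
Regard $V$ as a complex of constant modules. Then $A^i$ is a subcomplex of $V$ that depends functorially on $C$, and
$$C=A^1\cap\dots\cap A^n,\qquad \overline C=V/(A^1+\dots+A^n).$$
The second formula holds because $b$ survives in the quotient at $z$ exactly when $z\le g(b)-\epsilon$.

We move the $A^i$ from the intersection to the denominator one at a time. Define
$$
\begin{aligned}
X^j&=\text{the image of }A^{j+1}\cap\dots\cap A^n\text{ in }V/(A^1+\dots+A^{j}) &&(0\le j\le n),\\
U^j&=\text{the image of }A^{j+1}\cap\dots\cap A^n\text{ in }V/(A^1+\dots+A^{j-1}) &&(1\le j\le n).
\end{aligned}
$$
An empty intersection means $V$. These are complexes of modules, functorial in $C$, with $X^0=C$ and $X^n=\overline C$.

### Proof of Theorem B

At a grade $z$, each of these complexes has as a basis the elements $b$ satisfying the following conditions.

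| | for $i<j$ | for $i=j$ | for $i>j$ |
|---|---|---|---|
| $X^{j-1}_z$ | $g_i(b)>z_i$ | $g_j(b)\le z_j$ | $g_i(b)\le z_i$ |
| $U^j_z$ | $g_i(b)>z_i$ | no condition | $g_i(b)\le z_i$ |
| $X^j_z$ | $g_i(b)>z_i$ | $g_j(b)>z_j$ | $g_i(b)\le z_i$ |

The first and third bases partition the second. So inclusion and projection form a natural exact sequence
$$0\to X^{j-1}\to U^j\to X^j\to0. \tag{1}$$
The second row is also the limit of the first as $z_j\to\infty$. That is,
$$U^j_z=\bigcup_{t\ge0}X^{j-1}_{z+te_j}, \tag{2}$$
an increasing union along the structure maps of $X^{j-1}$.

**If $H_q(X^{j-1})$ is torsion, then $H_q(U^j)=0$.** Indeed, by (2), a $q$-cycle of $U^j_z$ lies in some $X^{j-1}_{z+te_j}$, and it becomes a boundary when $t$ is increased.

*Part 1.* Suppose that $X^{j-1}$ has torsion homology, as $X^0=C$ does. Then $U^j$ is acyclic, so (1) gives a natural quasi-isomorphism $X^{j-1}\simeq X^j[1]$. In particular, $X^j$ has torsion homology too. By induction,
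$$C=X^0\simeq X^1[1]\simeq\dots\simeq X^n[n]=\overline C[n].$$
For the converse, the terms of $\overline C$ are direct sums of modules $I(a)$. They are torsion, and hence so is the homology of $\overline C$.

*Part 2.* Run the same induction in a range of degrees. Suppose that $H_q(X^{j-1})$ is torsion for $d+j-1\le q\le d+n$. Then $H_q(U^j)=0$ in that range. For $d+j\le q\le d+n$, the connecting map $H_q(X^j)\to H_{q-1}(X^{j-1})$ of (1) is therefore an isomorphism, and its source is torsion. Hence
$$H_{d+n}(X^n)\cong H_{d+n-1}(X^{n-1})\cong\dots\cong H_d(X^0).\qquad\blacksquare$$

Part 1 used the standard fact that an exact sequence $0\to X\to U\xrightarrow{p}Y\to0$ with $U$ acyclic gives natural quasi-isomorphisms $X\leftarrow W\to Y[1]$. For completeness, take
$$W_d=X_d\oplus U_{d+1},\qquad \partial(x,u)=(\partial x,\;x-\partial u).$$
The maps $(x,u)\mapsto x$ and $(x,u)\mapsto p(u)$ are surjective chain maps. The kernel of the first is $U[1]$, which is acyclic. The kernel of the second consists of the pairs with $u\in X$, and is contracted by $(x,u)\mapsto(u,0)$.

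### Proof of Theorem A

It remains to match the notation. By passing to the colimit, a morphism $C_d\to F(z+\epsilon)$ is the same as a linear form on $V_d$ that vanishes on every $b$ with $g(b)\not\ge z+\epsilon$. These elements span $(A^1+\dots+A^n)_z$ in degree $d$. Thus $\operatorname{Hom}(C,F(z+\epsilon))=(\overline C_z)^*$, naturally in $C$ and $z$, and so
$$\nu C\langle\epsilon\rangle=\overline C^{\,**}.$$
Theorem B gives $C\simeq\overline C[n]$. In particular, each homology module of $\overline C$ is finite-dimensional. Since dualization is exact, the evaluation map $\overline C\to\overline C^{\,**}$ is a quasi-isomorphism. (In finite rank it is an isomorphism.) $\blacksquare$

### The picture for two parameters

The point $z$ divides the basis of $V$ into four quadrants. The complex $C_z$ is the southwest quadrant and $\overline C_z$ is the northeast quadrant. The southern half-plane is acyclic, so homology moves from southwest to southeast and rises by one degree. The eastern half-plane is then acyclic, so homology moves on to the northeast and rises again.

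The proof of Theorem B used no special property of $k$ or $\mathbb Z$. It works over any ring and any product of $n$ nonempty totally ordered sets, such as $\mathbb R^n$. One reads $I(a-\epsilon)$ as the module supported on $\{z:z_i<a_i\text{ for all }i\}$, and $z+te_j$ as $z$ with its $j$th coordinate increased.

## 3. The consequences used by the algorithm

The algorithm of [1] uses duality in two forms, both of which now follow. Its matrix reduction routine is independent of the duality and is not revisited here.

Let $C$ be a complex of free modules of finite rank. Let $C^\dagger$ be the cochain complex obtained by replacing each $F(a)$ by $F(\epsilon-a)$ and transposing the matrices. When $C$ is the free chain complex of a one-critical filtration $K_*$, this is the complex $N^\bullet(K_*)$ of [1]. Since $I(a-\epsilon)^*=F(\epsilon-a)$, we have $C^\dagger=\overline C^{\,*}$.

**Corollary 1** ([1, §3.1], [2, Theorem 1.3]). *If $H_d(C),\dots,H_{d+n}(C)$ are torsion, then $H_d(C)\cong H^{d+n}(C^\dagger)^*$ naturally.*

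*Proof.* Exactness of dualization gives $H^{d+n}(C^\dagger)^*\cong H_{d+n}(\overline C)$. Apply Theorem B(2). $\blacksquare$

**Corollary 2** ([10], [1, §3.2]). *Let $M$ have finite total dimension. Let $G=(G_n\to\dots\to G_0)$ be a complex of free modules of finite rank, and let $G'$ be $G^\dagger$ reindexed by $G'_q=(G^\dagger)^{n-q}$. The following are equivalent:*

1. *$G$ is a free resolution of $M$;*
2. *$\overline G[n]$ is an injective resolution of $M$;*
3. *$G'$ is a free resolution of $M^*$.*

*If one of these resolutions is minimal, so are the others.*

*Proof.* The modules $I(a)$ are injective, because $\operatorname{Hom}(L,I(a))=(L_a)^*$ is exact in $L$. So Theorem B gives $1\Rightarrow2$, and dualizing gives $2\Rightarrow3$. Since $G''\cong G$ and $M^{**}\cong M$, the implication $1\Rightarrow3$ applied to $G'$ gives $3\Rightarrow1$.

A free resolution is minimal when it has no summand $F(a)\xrightarrow{\mathrm{id}}F(a)$, and an injective resolution is minimal when its dual is. The additive involution $G\mapsto G'$ takes such summands to such summands. $\blacksquare$

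## 4. A by-product: the quasi-isomorphism in closed form

This section is not needed for Theorems A and B. It shows that the same $n$ steps also solve the problem treated by Lenzen [9], that of replacing the zigzag by a single chain map. Products of null-homotopies appear in a related role in the work of Dyckerhoff and Murfet on matrix factorizations [6].

**Proposition 3.** *Let $C$ be a complex of free modules with torsion homology. For each $j$ there is a linear map $h_j:V\to V$ of degree $+1$ such that*
$$\partial h_j+h_j\partial=\mathrm{id},\qquad h_j(A^i_z)\subseteq A^i_z\quad\text{for all }i\ne j\text{ and all }z.$$
*For any such maps, with no compatibility required between them,*
$$\Phi:C\to\overline C[n],\qquad \Phi(v)=h_n\cdots h_1v \bmod (A^1+\dots+A^n),$$
*is a quasi-isomorphism. Up to homotopy, it is independent of the choices and natural in $C$.*

*Proof.* Fix $j$ and put $L=\bigcap_{i\ne j}A^i$. Then $L_z=\bigcup_t C_{z+te_j}$, so $L$ is acyclic.

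If $C$ is bounded below, define $h_j$ on basis elements by induction on the degree. The element $b-h_j\partial b$ is a cycle in $L_{g(b)}$, so we can choose $h_jb\in L_{g(b)}$ with this boundary. The resulting map has both required properties.

If $C$ is not bounded below, forget the $j$th coordinate and view $L$ as an acyclic complex of free $\mathbb Z^{n-1}$-modules. By Hilbert's syzygy theorem, every $\mathbb Z^{n-1}$-module has projective dimension at most $n-1$. The cycle modules of $L$ are arbitrarily high syzygies, so they are projective. Hence $L$ is contractible, and the colimit of a contraction serves as $h_j$.

The definition of $U^j$ does not involve $A^j$, so $h_j$ induces a contraction of $U^j$. Let $W$ be the complex attached to (1) in §2. The map $x\mapsto(x,h_jx)$ is a chain map and a section of the quasi-isomorphism $W\to X^{j-1}$. Composing it with $W\to X^j[1]$ gives a quasi-isomorphism
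$$\theta_j:X^{j-1}\to X^j[1],\qquad x\mapsto p(h_jx).$$
The composite of $\theta_1,\dots,\theta_n$, suitably shifted, is $\Phi$.

Finally, let $f:C\to C'$ be a chain map, with maps $h'_j$ chosen for $C'$. Then $s=h'_jfh_j$ satisfies $s\partial-\partial s=h'_jf-fh_j$ and carries $A^i$ into $A'^i$ for $i\ne j$. It therefore induces a homotopy between $\theta'_jf$ and $f\theta_j$. This proves naturality, and taking $f=\mathrm{id}$ proves independence of the choices. $\blacksquare$

Since $\Phi$ involves no intermediate complexes, the natural quasi-isomorphism exists within the category of pointwise finite-dimensional modules whenever $C$ and $\nu C$ belong to it. In finite rank, the whole zigzag of §2 already lies in that category.

If $C$ is a free resolution of length $n$ of a torsion module $M$, then $\Phi_0$ factors as
$$C_0\twoheadrightarrow H_0(C)\cong H_n(\overline C)\hookrightarrow\overline C_n.$$
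Thus $h_n\cdots h_1$ exhibits $M$ as the image of a map from a free module to a direct sum of modules $I(a)$. This is a flat-injective presentation of $M$ in the sense used in [9].
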